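\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=22.7mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Large Quotients and Loop Cancellation]{Large Quotients and Loop Cancellation
for Graham's Rearrangement Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Graham's rearrangement conjecture is now known for all sufficiently large
subsets of all finite groups.  We prove two results that place no restriction
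on the size of the subset.  The first says that every set of non-identity
elements has a valid ordering in every finite group, abelian or not, of order
$q$ or $2q$, where $q$ has no prime divisor below an absolute constant.  It
rests on a structure theorem valid in arbitrary groups: a minimal
non-sequenceable set of size $k$ generates a group with no quotient $\Z_q$ or
$D_{2q}$ for $q>k^k$.  In particular, every locally indicable group is
strongly sequenceable.

The second result holds for small moduli as well.  For every odd $n$, and so
for every odd prime, each subset of $\Z_n$ has an ordering in which no partial
sum occurs more than twice.  The proof cancels the other orderings against
each other in characteristic two.  Replacing ``twice'' by ``once'' for sets of
non-zero elements remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group and let $S\subseteq G\setminus\{1\}$ have $k$ elements.  An
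ordering $s_1,\ldots,s_k$ of $S$ determines the partial products
\[
        y_0=1,\qquad y_j=s_1s_2\cdots s_j\quad(1\leq j\leq k).
\]
The ordering is \emph{valid} if $y_1,\ldots,y_k$ are distinct.  It is a
\emph{sequencing} if $y_0,\ldots,y_k$ are distinct, except that $y_k=y_0$ is
allowed.  Thus every sequencing is valid.  We call $S$ \emph{sequenceable} if
it has a sequencing, and we call $G$ \emph{strongly sequenceable} if all finite
subsets of $G\setminus\{1\}$ are sequenceable.

Graham \cite{Graham} conjectured that all subsets of $\Z_p\setminus\{0\}$ have
valid orderings when $p$ is prime; see also \cite{ErdosGraham}.  Archdeacon,
Dinitz, Mattern and Stinson \cite{ADMS} extended the conjecture to all cyclic
groups.  Alspach's conjecture \cite{AL} predicts that abelian groups are even
strongly sequenceable.  Bedert, Buci\'c, Kravitz, Montgomery and M\"uyesser
\cite{BBKMM} asked for which groups, abelian or not, every set of non-identity
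elements has a valid ordering.

Let us review what is known.  We write $P^-(m)$ for the smallest prime dividing
$m$, and $P^-(1)=\infty$.  In $\Z_p$, small sets were treated by Kravitz
\cite{Kravitz} and by Bedert and Kravitz \cite{BK}, large sets in \cite{MP} and
\cite{BBKMM}, and the range in between by Pham and Sauermann \cite{PS}.  This
settles Graham's conjecture for large $p$.  Costa, Della Fiore, Feng and Liu
\cite{CDFL} then handled all subsets of $\Z_m$ when $m$ is a product of
boundedly many large primes of comparable size, and they proposed the dihedral
groups as the next case.  Soon afterwards, Kuang and Wang \cite{KWab} and
Nguyen, Tran and Vu \cite{NTV} proved the conjecture for all sufficiently large
subsets of finite abelian groups.  The strongest result of this kind is the
following.

\begin{theorem}[Large sets, Kuang--Wang {\cite[Theorem 1.4]{KW}}]
\label{thm:KW}
There is an absolute integer $n_0\geq2$ such that, in every finite group $G$,
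every $S\subseteq G\setminus\{1\}$ with $|S|\geq n_0$ has a valid ordering.
\end{theorem}

At the other end of the range we have the following.

\begin{theorem}[Small sets, Costa--Della Fiore--Fontana--Vena \cite{CDFV}]
\label{thm:CDFV}
Every set of at most $20$ non-zero elements of an abelian group is
sequenceable.
\end{theorem}

What remains are the sets with fewer than $n_0$ elements, where asymptotic
methods give no information.  In abelian groups without small torsion they can
be transferred to the integers \cite{Kravitz}.  The same has been done for
semidirect products $\Z_p\rtimes H$ in which an abelian group $H$ acts by
$\pm1$ \cite{CDE}.  A general nonabelian group has no such model.  Our main
theorem nevertheless covers all subsets of a family of groups that is described
by the order alone.

\begin{theorem}[Groups with no small odd prime divisor]
\label{thm:main}
There is an absolute constant $p_0$ with the following property.  Let $G$ be
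any finite group with
\[
        |G|\in\{q,2q\},\qquad P^-(q)\geq p_0.
\]
Then every subset of $G\setminus\{1\}$ has a valid ordering.
\end{theorem}

One may take $p_0=n_0^{n_0}$.  Compared with the main theorem of \cite{CDFL},
the group need not be cyclic or abelian, and neither the number nor the
relative sizes of the prime factors are restricted.  For abelian groups and for
$D_{2p}$, the statement can already be obtained by combining
Theorem~\ref{thm:KW} with \cite{Kravitz} and \cite{CDE}.  The new content is
the general nonabelian case.

Our second theorem involves no unspecified constant, and it applies to the
small moduli that Theorem~\ref{thm:main} leaves out.

\begin{theorem}[Partial sums of multiplicity two]
\label{thm:two}
Let $n$ be odd.  Every set $S\subseteq\Z_n$ has an ordering $s_1,\ldots,s_k$
such that no residue occurs more than twice in the list
\[
        0,\quad s_1,\quad s_1+s_2,\quad\ldots,\quad s_1+\cdots+s_k.
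\]
More generally, if $n$ is arbitrary and $\ell$ is a prime not dividing $n$, then
the same holds with ``twice'' replaced by ``$\ell$ times''.
\end{theorem}

Thus Graham's conjecture is true up to a factor of two for every prime and
every set.  Theorem~\ref{thm:KW} gives such a statement for all sets only with
an unspecified constant in place of $2$.  We stress that our results do not
prove the conjecture itself for the remaining primes.

\subsection{Intermediate results for the main theorem}

A finite set is \emph{minimal non-sequenceable} if it is not sequenceable but
all of its proper subsets are.  Every finite set that is not sequenceable
contains such a set.  For $q\geq3$, we view the dihedral group $D_{2q}$ as the
group of maps $x\mapsto\pm x+c$ of $\Z_q$.  The core of the paper is the
following restriction on minimal non-sequenceable sets, which holds in every
group and for every cardinality.

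\begin{theorem}[Exclusion of large quotients]
\label{thm:minimal}
Let $G$ be any group, and let $S\subseteq G\setminus\{1\}$ be a minimal
non-sequenceable set of size $k$.  If $q>k^k$, then $\langle S\rangle$ has no
quotient isomorphic to $\Z_q$ or to $D_{2q}$.  In particular, $\langle S\rangle$
maps neither onto $\Z$ nor onto the infinite dihedral group.
\end{theorem}

The proof builds on Kravitz's argument for $\Z$ and for $H\times\Z$ with $H$
abelian, and it supplies a nonabelian version of the kind suggested in
\cite[Section 3]{Kravitz}.  We assume nothing about the kernel of the quotient
map, and the extension need not split.  This lets us pass to a new quotient
for each subset, and so reach all solvable groups of the required order.
Theorem~\ref{thm:main} is a special case of the following consequence.

\begin{theorem}[Extensions]
\label{thm:extension}
Let $H\leq N$ be normal subgroups of a finite group $G$ such that $G/N$ has
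exponent at most $2$, and put $\lambda=P^-(|N/H|)$.  Suppose that every
subgroup $K\leq G$ with $K\cap N\leq H$ is strongly sequenceable.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $k^k<\lambda$, every $k$-element subset of $G\setminus\{1\}$ is
      sequenceable.
\item If $\lambda\geq n_0^{n_0}$, every subset of $G\setminus\{1\}$ has a valid
      ordering.
\end{enumerate}
\end{theorem}

For $N=G$, the hypothesis says only that $H$ is strongly sequenceable.  The
choice $G=\Z_{tp}$, $H=\Z_t$ then recovers the result of \cite{CDFL} on these
groups.  Theorem~\ref{thm:minimal} also reduces the problem for nilpotent
groups of a given class to finitely many groups.

\begin{corollary}[Nilpotent groups]
\label{cor:nilpotent}
For every $c\geq1$ there is a constant $C(c)$ with the following property.  Let
$G$ be a finite nilpotent group of class at most $c$ whose subgroups of order at
most $C(c)$ are strongly sequenceable.  Then every subset of $G\setminus\{1\}$
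has a valid ordering.
\end{corollary}

For many infinite groups we obtain the full analogue of Alspach's conjecture,
without using Theorem~\ref{thm:KW}.  A group is \emph{locally indicable} if
each of its non-trivial finitely generated subgroups maps onto $\Z$.  Free
groups, torsion-free nilpotent groups and bi-orderable groups are examples.

\begin{corollary}[Infinite groups]
\label{cor:infinite}
Every locally indicable group is strongly sequenceable.  More generally, a
group $G$ is strongly sequenceable if it has a locally indicable normal subgroup
$N$ with $G/N$ of exponent at most $2$, and all finite subgroups of $G$ have
order at most $16$.
\end{corollary}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the terminology for words and heights.
Sections~\ref{sec:cyclic} and~\ref{sec:dihedral} construct sequencings from
heights of cyclic and of dihedral type, respectively.
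Section~\ref{sec:applications} deduces Theorem~\ref{thm:minimal} and its
consequences, including Theorem~\ref{thm:main}.  The proof of
Theorem~\ref{thm:two}, in Section~\ref{sec:parity}, can be read on its own.
Section~\ref{sec:conclusion} describes what is left open.

\section{Preliminaries}
\label{sec:prelim}

Fix a finite set $S\subseteq G\setminus\{1\}$.  A \emph{word} is a sequence of
distinct elements of $S$, called its \emph{letters}.  We write $\sigma(w)$ for
the product of a word $w$, and we denote concatenation by juxtaposition.  An
\emph{interval} of $w$ is a nonempty block of consecutive letters.  A word is
\emph{simple} if none of its intervals has product $1$.  The empty word and all
one-letter words are simple.

An ordering of $S$ is a sequencing exactly when no interval, other than
possibly the whole word, has product $1$.  So a sequencing is either simple or
\emph{closed}, meaning that it is nonempty and has product $1$.  A closed
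sequencing $z_1\cdots z_r$ has $r\geq2$, and
\begin{equation}
\label{eq:open}
 z_1\cdots z_{r-1}\ \text{ and }\ z_2\cdots z_r\ \text{ are simple words with
 products }\ z_r^{-1}\ \text{ and }\ z_1^{-1},\ \text{ respectively.}
\end{equation}

For a function $h\colon S\to\Z$ and a word or set $w$, let $h(w)$ be the sum of
$h$ over the letters of $w$.

\begin{definition}
A function $h\colon S\to\Z$ is a \emph{height} if $h(w)=0$ for every word $w$
with $\sigma(w)=1$.
\end{definition}

Next, suppose that a partition $S=R\sqcup F$ is given.  For a word
$w=s_1\cdots s_j$ put
\begin{equation}
\label{eq:signed}
 \varepsilon_i(w)=(-1)^{|\{s_1,\ldots,s_{i-1}\}\cap F|},\qquad
 \widetilde h(w)=\sum_{i=1}^j\varepsilon_i(w)\,h(s_i).
\end{equation}

\begin{definition}
A function $h\colon S\to\Z$ is a \emph{dihedral height} for $S=R\sqcup F$ if
every word $w$ with $\sigma(w)=1$ has an even number of letters in $F$ and
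satisfies $\widetilde h(w)=0$.  It is \emph{non-degenerate} if
$F\neq\varnothing$ and either $h$ is non-zero somewhere on $R$ or $h$ is not
constant on $F$.
\end{definition}

Heights will come from the usual pigeonhole form of rectification; compare
\cite{BLR}.

\begin{lemma}[Simultaneous approximation]
\label{lem:dirichlet}
Let $|S|=k\geq1$, let $q>k^k$, and let $c\colon S\to\Z_q$ be any function.
There are an integer $\mu$ with $0<\mu<q$ and a function $h\colon S\to\Z$ such
that
\[
        h(s)\equiv\mu\,c(s)\pmod q
        \qquad\text{and}\qquad |h(s)|<q/k\qquad\text{for all }s\in S.
\]
\end{lemma}

\begin{proof}
Divide $[0,1)^k$ into $k^k$ half-open boxes of side $1/k$.  Among the points
$(j\,c(s)/q\bmod 1)_{s\in S}$ with $0\leq j\leq k^k$, two lie in the same box,
say those with indices $j<j'$.  Take $\mu=j'-j$.
\end{proof}

We shall also use the Feit--Thompson theorem \cite{FT}, which states that
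finite groups of odd order are solvable.

\section{Sequencings from a cyclic height}
\label{sec:cyclic}

Throughout this section $h$ is a height on $S$.  We arrange the letters so that
the height first rises and then falls, with the letters of height zero at the
top.  Two partial products can then coincide only if they lie at the same level
on opposite sides.

\subsection{Two chains below a cap}

A \emph{cap} is a simple word of height $0$, possibly empty, all of whose
prefixes have non-negative height.  The suffixes of a cap have non-positive
height.

\begin{lemma}[Two chains]
\label{lem:chains}
Let $W$ be a cap.  Let $P,N\subseteq S$ be sets of letters not occurring in $W$,
with $h>0$ on $P$ and $h<0$ on $N$.  There are orderings $p_1,\ldots,p_a$ of $P$
and $n_1,\ldots,n_b$ of $N$ such that
\[
        U=p_a\cdots p_1\,W\,n_1\cdots n_b
\]
is a sequencing of its set of letters.  If $h(U)\neq0$, then $U$ is simple.
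\end{lemma}

\begin{proof}
An interval of $U$ that meets exactly one of $P$ and $N$ has non-zero height.
An interval that meets neither lies in the simple word $W$.  So it is enough to
choose the orderings in such a way that the words
$U_{i,j}=p_i\cdots p_1Wn_1\cdots n_j$ satisfy
\begin{equation}
\label{eq:chains}
 \sigma(U_{i,j})\neq1\qquad
 \text{for }1\leq i\leq a,\quad 1\leq j\leq b,\quad (i,j)\neq(a,b).
\end{equation}
We use induction on $a+b$.  There is nothing to prove if $a=0$ or $b=0$.  The
roles of $P$ and $N$ are symmetric, so assume $h(P)+h(N)\geq0$.  Then
$h(U_{a,j})>0$ for all $j<b$, whatever the orderings are.  This gives
\eqref{eq:chains} for $i=a$.

Suppose that some $p\in P$ has $h(p)\neq h(P)+h(N)$.  Put $p_a=p$, and order
$P\setminus\{p\}$ and $N$ by induction.  The only pair not yet covered is
$(a-1,b)$, and
\[
        h(U_{a-1,b})=h(P)-h(p)+h(N)\neq0.
\]

Otherwise all letters of $P$ have the same height $d$.  Order $N$ arbitrarily,
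and choose $p_1,\ldots,p_{a-1}$ one at a time.  The height
$h(U_{i,j})=id+h(n_1\cdots n_j)$ does not depend on these choices, and for a
given $i$ it vanishes for at most one $j$.  For that $j$, once
$p_1,\ldots,p_{i-1}$ are known, at most one value of $p_i$ gives
$\sigma(U_{i,j})=1$.  At least $a-i+1\geq2$ letters are still available, so we
can avoid this value.  This proves \eqref{eq:chains}.  The last assertion holds
because $h(U)\neq0$ implies $\sigma(U)\neq1$.
\end{proof}

\subsection{Inserting the letters of height zero}

The letters of height zero form a cap if they have a simple ordering.  If they
only have a closed sequencing, one of them has to be placed elsewhere.

\begin{proposition}[Cyclic completion]
\label{prop:cyclic}
Let $h$ be a height on $S$.  If $S_0=\{s\in S:h(s)=0\}$ is sequenceable, then so
is $S$.
\end{proposition}

\begin{proof}
Let $P$ and $N$ be the sets of letters of positive and of negative height.  We
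may assume $P\cup N\neq\varnothing$.  If $S_0$ has a simple ordering, we use it
as the cap in Lemma~\ref{lem:chains}.  So let $z_1\cdots z_r$ be a closed
sequencing of $S_0$, and put
\[
        z=z_r,\qquad T=z_1\cdots z_{r-1}.
\]
By \eqref{eq:open}, the word $T$ is a cap with $\sigma(T)=z^{-1}$.  We
distinguish three cases.

\emph{Case 1: $h(S)\neq0$.}
Lemma~\ref{lem:chains}, applied to $T,P,N$, gives a simple word $U$.  If
$h(S)>0$, all nonempty prefixes of $U$ have positive height, and hence $zU$ is
simple.  If $h(S)<0$, all nonempty suffixes of $U$ have negative height, and
hence $Uz$ is simple.  For later use, note that in the first situation all
prefixes of the resulting word have height at least $0$, and in the second all
its suffixes have height at most $0$.

\emph{Case 2: $h(S)=0$, and $h(p)+h(n)\neq0$ for some $p\in P$ and $n\in N$.}
The set $S\setminus\{p,n\}$ falls under Case~1.  Let $V$ be the simple word
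constructed there, and consider $pVn$.  If $V=V'V''$, then
\[
        h(pV')=h(p)+h(V')=-h(n)-h(V'').
\]
Either $h(V')\geq0$ or $h(V'')\leq0$, so this number is positive.  Thus all
nonempty proper prefixes of $pVn$ have positive height.  As the total height is
$0$, all nonempty proper suffixes have negative height.  Every other proper
interval lies in $V$.  Hence $pVn$ is a sequencing.

\emph{Case 3: $h(S)=0$, and $h(p)+h(n)=0$ for all $p\in P$ and $n\in N$.}
Now $|P|=|N|=m\geq1$.  Suppose first that some pair $(p,n)\in P\times N$
satisfies
\[
        pz^{-1}n\notin\{1,z^{-1}\}.
\]
The intervals of height zero in $W=pTnz$ are the intervals of $T$, the letter
$z$, the word $pTn$, and $W$ itself.  The last two have products $pz^{-1}n$ and
$pz^{-1}nz$, and both differ from $1$.  So $W$ is a cap, and
Lemma~\ref{lem:chains}, applied to $W$, $P\setminus\{p\}$ and
$N\setminus\{n\}$, gives a sequencing of $S$.

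It remains to assume that $pz^{-1}n\in\{1,z^{-1}\}$ for all pairs.  This
expression is injective in $p$ for fixed $n$, and in $n$ for fixed $p$.  Hence
$m\leq2$.  If $m=2$, its four values form a Latin square, so we can write
$P=\{p,p'\}$ and $N=\{n,n'\}$ with
\[
        pz^{-1}n=p'z^{-1}n'=z^{-1}.
\]
The proper intervals of height zero in $p'pTnn'z$ are the intervals of $T$, the
letter $z$, and the words $pTn$ and $p'pTnn'$.  The last two both have product
$z^{-1}\neq1$, so we have a sequencing.

Finally let $m=1$, with $P=\{p\}$ and $N=\{n\}$.  The word $pTnz$ is a
sequencing unless $pz_r^{-1}n=1$.  In that event $pz_1^{-1}n\neq1$, because
$z_1\neq z_r$, and then $pz_2\cdots z_rnz_1$ is a sequencing by
\eqref{eq:open}.
\end{proof}

\section{Sequencings from a dihedral height}
\label{sec:dihedral}

For a dihedral height, the sign with which a letter contributes depends on its
position.  After subtracting a median, we can give all contributions the same
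sign.

\begin{proposition}[Dihedral completion]
\label{prop:dihedral}
Let $h$ be a non-degenerate dihedral height for $S=R\sqcup F$.  If all proper
subsets of $S$ are sequenceable, then $S$ has a simple ordering.
\end{proposition}

\begin{proof}
The letters of $F$ enter \eqref{eq:signed} with alternating signs.  Adding a
constant to $h$ on $F$ therefore does not change $\widetilde h(w)$ when $w$ has
an even number of letters in $F$, and so it yields another non-degenerate
dihedral height.  The same is true of replacing $h$ by $-h$.

Write $F^+,F^0,F^-$ and $R^+,R^0,R^-$ for the parts of $F$ and $R$ on which $h$
is positive, zero and negative.  Put $a=|F^+|$ and $b=|F^-|$.  After
subtracting a median of $h|_F$ from $h|_F$ and possibly changing sign, we may
assume $b\leq a\leq|F|/2$.  Then
\begin{equation}
\label{eq:median}
        |F^0|=|F|-a-b\geq a-b.
\end{equation}
Call a letter \emph{active} if its height is non-zero, and \emph{idle}
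otherwise.  By non-degeneracy there is an active letter.

We construct a word $U=u_1\cdots u_t$ with three properties:
\begin{enumerate}[label=(U\arabic*)]
\item $U$ contains all active letters, and $u_1$ and $u_t$ are active;
\item no two idle letters are adjacent in $U$;
\item $\varepsilon_i(U)\,h(u_i)>0$ whenever $u_i$ is active.
\end{enumerate}
In the formulas below, $R^+$ and $R^-$ stand for arbitrary orderings of these
sets.

Suppose that $a\geq1$, and write $F^+=\{f_1,\ldots,f_a\}$.  If $b=a$, let
$g_1,\ldots,g_a$ be the letters of $F^-$.  If $b<a$, let $g_1,\ldots,g_{a-1}$
consist of all letters of $F^-$ and $a-1-b$ letters of $F^0$, which exist by
\eqref{eq:median}.  Put
\[
        U=R^+\,f_1\,R^-\,g_1\,f_2\,g_2\cdots f_a\,g_a,
\]
where $g_a$ is omitted when $b<a$.  The letters of $R^+$ and the $f_i$ are
preceded by an even number of letters of $F$.  The letters of $R^-$ and the
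$g_i$ are preceded by an odd number.  This gives (U3), and (U1) and (U2) are
immediate.

Suppose that $a=0$, so that $F=F^0$.  Changing the sign of $h$ if necessary, we
may assume $R^+\neq\varnothing$.  Take $U=R^+$ if $R^-$ is empty.  Otherwise
take $U=R^+fR^-$ with any $f\in F$.  Again (U1)--(U3) hold.

The letters not used in $U$ are idle and form a proper subset of $S$, so they
have a sequencing.  If it is simple, call it $T$ and put $w=TU$.  If it is
closed, write it as $Tz$ with $z$ its last letter, and put $w=TUz$.  In both
cases $T$ is simple and $w=s_1\cdots s_k$ is an ordering of $S$.

On the letters of $U$, the signs computed in $w$ and the signs computed in $U$
differ by one common factor.  By (U3), the numbers $\varepsilon_i(w)h(s_i)$
with $s_i$ active therefore all have the same sign.  For an interval
$I=s_i\cdots s_j$ we have
\[
        \widetilde h(I)=\varepsilon_i(w)\sum_{m=i}^j\varepsilon_m(w)h(s_m),
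\]
so $\widetilde h(I)\neq0$ as soon as $I$ contains an active letter.  By (U1) and
(U2), an interval with no active letter either lies in $T$ or is a single
letter.  In none of these cases is its product $1$.  Hence $w$ is simple.
\end{proof}

\section{Minimal non-sequenceable sets and applications}
\label{sec:applications}

\subsection{Exclusion of large quotients}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Sets with at most one element are sequenceable, so $k\geq2$ and $q\geq5$.  Put
$K=\langle S\rangle$.

Let $\varphi\colon K\to\Z_q$ be a surjective homomorphism.  Apply
Lemma~\ref{lem:dirichlet} with $c=\varphi|_S$ to obtain $\mu$ and $h$.  If
$\sigma(w)=1$, then $h(w)\equiv0\pmod q$ and $|h(w)|<q$, so $h(w)=0$.  Thus $h$
is a height.  It is not identically zero, because $S$ generates $K$ and the
image of the homomorphism $\mu\varphi$ contains $\mu\neq0$.  Hence $h^{-1}(0)$
is a proper subset of $S$, and it is sequenceable by minimality.  By
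Proposition~\ref{prop:cyclic}, so is $S$, a contradiction.

Now let $\varphi\colon K\to D_{2q}$ be surjective.  Write $\varphi(s)$ as
$x\mapsto x+c(s)$ for $s\in R$, and as $x\mapsto-x+c(s)$ for $s\in F$.  This
defines a partition $S=R\sqcup F$ with $F\neq\varnothing$.  For a word
$w=s_1\cdots s_j$ with $f$ letters in $F$, the map $\varphi(\sigma(w))$ is
\[
        x\longmapsto(-1)^fx+\sum_{i=1}^j\varepsilon_i(w)\,c(s_i).
\]
Take $\mu$ and $h$ from Lemma~\ref{lem:dirichlet}.  If $\sigma(w)=1$, then $f$
is even and $\widetilde h(w)\equiv0\pmod q$.  Since $|\widetilde h(w)|<q$, we
get $\widetilde h(w)=0$.  Thus $h$ is a dihedral height.

Let $\psi$ be the composition of $\varphi$ with the endomorphism of $D_{2q}$
that sends $x\mapsto\pm x+c$ to $x\mapsto\pm x+\mu c$.  If $h$ vanished on $R$
and were constant on $F$, then $\psi(K)$ would be generated by a single
reflection.  But $\psi(K)$ contains the non-trivial translation by $\mu$.  So
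$h$ is non-degenerate, and Proposition~\ref{prop:dihedral} shows that $S$ is
sequenceable, again a contradiction.

The last assertion follows because $\Z$ and the infinite dihedral group map
onto $\Z_q$ and $D_{2q}$, respectively, for every $q\geq3$.
\end{proof}

\subsection{Finite groups}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
If (i) fails, there is a minimal non-sequenceable set $S$ whose size $k$
satisfies $4\leq k^k<\lambda$.  Put $K=\langle S\rangle$.  This group is not
strongly sequenceable, so $K\cap N\not\leq H$.  Hence
\[
        M=(K\cap N)/(K\cap H)
\]
is non-trivial.  It embeds in $N/H$, which has odd order, so $M$ is solvable by
the Feit--Thompson theorem.  Choose a prime $r$ dividing $|M/[M,M]|$.  Then
$r\geq\lambda>k^k$, and
\[
        V=M/[M,M]M^r
\]
is a non-zero vector space over $\mathbb F_r$.

The conjugation action of $K$ on $V$ factors through $K/(K\cap N)$, which is an
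elementary abelian $2$-group.  Since $r$ is odd, this action is
diagonalizable, and so it preserves a hyperplane of $V$.  The preimage $K_1$ of
this hyperplane in $K\cap N$ is normal in $K$.  The group $L=K/K_1$ has a normal
subgroup $C\cong\Z_r$ such that $L/C$ is an elementary abelian $2$-group.

A Sylow $2$-subgroup $E$ of $L$ is a complement to $C$.  The centralizer $E_0$
of $C$ in $E$ is central in $L$.  It has index at most $2$ in $E$, because
$\operatorname{Aut}(C)$ is cyclic.  Therefore $L/E_0$ is isomorphic to $\Z_r$
or to $D_{2r}$.  This contradicts Theorem~\ref{thm:minimal} and proves (i).

For (ii), sets with at least $n_0$ elements are covered by
Theorem~\ref{thm:KW}.  A nonempty set with $k<n_0$ elements has $k^k<\lambda$,
so it is covered by (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $p_0=n_0^{n_0}\geq4$, so that $q$ is odd.  The group $G$ has a normal
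subgroup $N$ of order $q$.  Indeed, if $|G|=2q$, then left multiplication by an
involution is an odd permutation of $G$, and we let $N$ be the kernel of the
sign of the regular representation.  A subgroup that meets $N$ trivially has
order at most $2$ and is strongly sequenceable.  Now apply
Theorem~\ref{thm:extension}(ii) with $H=\{1\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nilpotent}]
A set with no valid ordering has fewer than $n_0$ elements, by
Theorem~\ref{thm:KW}.  It therefore contains a minimal non-sequenceable set $S$
of size $k<n_0$.  Let $e$ be the exponent of the abelianization of
$K=\langle S\rangle$.  Then $K$ maps onto $\Z_e$, so $e\leq k^k$ by
Theorem~\ref{thm:minimal}.  The $i$th factor of the lower central series of $K$
is a quotient of the $i$th tensor power of the abelianization, and hence has
order at most $e^{k^i}$.  It follows that
\[
        |K|\leq e^{k+k^2+\cdots+k^c}\leq n_0^{\,c\,n_0^{c+1}}.
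\]
We take the right-hand side as $C(c)$.  Then $K$ is strongly sequenceable by
hypothesis, which contradicts the choice of $S$.
\end{proof}

\subsection{Infinite groups}

\begin{proof}[Proof of Corollary~\ref{cor:infinite}]
Suppose that $S$ is minimal non-sequenceable, and put $K=\langle S\rangle$.  If
$G$ is locally indicable, then $K$ maps onto $\Z$, contrary to
Theorem~\ref{thm:minimal}.

In the general case $K/(K\cap N)$ is a finite elementary abelian $2$-group, so
$K\cap N$ is finitely generated.  If $K\cap N$ is trivial, then $K$ is abelian
of order at most $16$, and this contradicts Theorem~\ref{thm:CDFV}.  Otherwise
$\operatorname{Hom}(K\cap N,\mathbb Q)$ is a non-zero vector space of finite
dimension, on which $K$ acts by commuting maps of order at most $2$.  Let $\phi$
be a common eigenvector.  Then $\ker\phi$ is normal in $K$, and $K/\ker\phi$ has
an infinite cyclic subgroup of finite index.  Every such group maps onto $\Z$
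or onto the infinite dihedral group \cite{Wall}.  This contradicts
Theorem~\ref{thm:minimal}.
\end{proof}

\section{Loop cancellation and partial sums of multiplicity two}
\label{sec:parity}

We now prove Theorem~\ref{thm:two}.  We sum over all orderings a weight that
depends only on the sign of the ordering and on its multiset of partial sums.
For a suitable weight the total is a Vandermonde determinant, while the
orderings that visit a residue too often cancel.  Embedding a cyclic group in a
field of characteristic two goes back to Dasgupta, K\'arolyi, Serra and Szegedy
\cite{DKSS}.  Signed counts of Eulerian trails are familiar from Swan's proof
of the Amitsur--Levitzki theorem \cite{Swan}.

Let $\ell$ be a prime not dividing $n$.  Fix a field $\mathbb F$ of
characteristic $\ell$ that contains an element $\zeta$ of multiplicative order
$n$.  Write $S=\{a_1,\ldots,a_k\}\subseteq\Z_n$.  For a permutation $\pi$ of
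$\{1,\ldots,k\}$, put
\[
 y_j(\pi)=a_{\pi(1)}+\cdots+a_{\pi(j)}\quad(0\leq j\leq k),\qquad
 \omega(\pi)=\sgn(\pi)\prod_{j=0}^k\zeta^{y_j(\pi)}\in\mathbb F.
\]
Call $\pi$ \emph{crowded} if some residue occurs at least $\ell+1$ times among
$y_0(\pi),\ldots,y_k(\pi)$.

\begin{lemma}[The total weight]
\label{lem:total}
The sum of $\omega(\pi)$ over all permutations $\pi$ is non-zero.
\end{lemma}

\begin{proof}
The term $a_{\pi(i)}$ occurs in exactly $k+1-i$ of the partial sums.  With
$x_j=\zeta^{a_j}$ we obtain
\[
 \sum_\pi\omega(\pi)
 =\sum_\pi\sgn(\pi)\prod_{i=1}^kx_{\pi(i)}^{\,k+1-i}
 =\pm\prod_{j=1}^kx_j\prod_{1\leq i<j\leq k}(x_j-x_i).
\]
The $x_j$ are non-zero.  They are distinct because the $a_j$ are distinct modulo
$n$.
\end{proof}

\begin{lemma}[Loop cancellation]
\label{lem:cancel}
The sum of $\omega(\pi)$ over all crowded permutations $\pi$ is zero.
\end{lemma}

\begin{proof}
Fix a linear order on $\Z_n$.  For a crowded $\pi$, let $v$ be the first residue
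in this order that occurs at least $\ell+1$ times.  Let $i_0<\cdots<i_\ell$ be
the first $\ell+1$ indices $i$ with $y_i(\pi)=v$.  Cutting the ordering after
these positions writes it as
\[
        A\,B_1B_2\cdots B_\ell\,A'.
\]
Each $B_j$ is a nonempty block with sum $0$, and no nonempty proper prefix of
$B_j$ has sum $0$.  In other words, the $B_j$ are the first $\ell$ loops of the
walk at $v$.

Permute the blocks $B_1,\ldots,B_\ell$ in any way.  Each block still starts at
$v$, so it visits the same residues as before, and the multiset of partial sums
is unchanged.  The new ordering is thus crowded, selects the same residue $v$,
and is cut into the same pieces $A$, $A'$ and $\{B_1,\ldots,B_\ell\}$.
Consequently the crowded permutations split into classes of size $\ell!$, and
the product $\prod_j\zeta^{y_j(\pi)}$ is constant on each class.  It remains to
show that the signs in a class sum to zero in $\mathbb F$.

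Exchanging two blocks of lengths $b$ and $b'$ that are separated by $m$ letters
multiplies the sign by
\[
        (-1)^{bb'+(b+b')m}.
\]
If at most one block has odd length, then exchanging adjacent blocks never
changes the sign.  All signs in the class are then equal, and their sum
$\pm\ell!$ vanishes in $\mathbb F$.  If two blocks have odd length, then
exchanging these two blocks is a sign-reversing involution of the class, and
the sum is again zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemmas~\ref{lem:total} and~\ref{lem:cancel}, some permutation is not crowded.
This is the general statement.  For odd $n$ we take $\ell=2$.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

Graham's conjecture remains open for finitely many primes.  By
Theorems~\ref{thm:KW}, \ref{thm:CDFV} and~\ref{thm:minimal}, a counterexample
$S\subseteq\Z_p$ must satisfy
\[
        21\leq|S|<n_0,\qquad p\leq|S|^{|S|}.
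\]
The argument of Section~\ref{sec:parity} cannot exclude these cases, since an
ordering with a single repeated partial sum has only one loop and there is
nothing to exchange it with.  It would already be of interest to extend
Theorem~\ref{thm:two} to non-cyclic abelian groups.

Theorem~\ref{thm:minimal} suggests a broader question: does a minimal
non-sequenceable set always generate a finite group, of order bounded in terms
of its size?  Together with Theorem~\ref{thm:KW}, a positive answer would extend
Corollary~\ref{cor:nilpotent} to all finite groups.  The first case beyond our
method is a set whose group maps onto $\Z^2\rtimes\Z_3$, with $\Z_3$ acting by
rotations.

\end{document}
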